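\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}

\title{Renormalized Oscillation Theory for Linear Hamiltonian Systems
on Arbitrary Intervals via the Birman--Schwinger Principle}
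\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove renormalized oscillation theorems for regular and singular linear
Hamiltonian systems with arbitrary self-adjoint boundary conditions and no
local Atkinson condition. When the dependence on the spectral parameter is
monotone, and possibly nonlinear, we obtain exact eigenvalue counts on
intervals of discrete spectrum. When it is linear, we express the dimension of
the spectral projection of \emph{every} bounded open interval as a count of
zeros of a matrix Wronskian, which involves Weyl solutions at two non-real
points. We also show that the classical Wronskian gives the correct count up to
the edges of the essential spectrum if each endpoint is regular or limit point,
and that it can fail to do so otherwise.
\end{abstract}

\section{Introduction}\label{introduction}

Let $-\infty\le a<b\le\infty$, and let $I\subset\mathbb{R}$ be an interval.
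This paper is about counting the eigenvalues of the linear Hamiltonian system
\begin{equation}\label{system}
Jy'=\BB(x;\lambda)y;\quad x\in(a,b),\quad y(x)\in\mathbb{C}^{2n},\quad
J=\begin{pmatrix}0_n&-I_n\\ I_n&0_n\end{pmatrix},
\end{equation}
where $\lambda\in I$. Either endpoint may be singular, and $\lambda$ may enter
nonlinearly. Our standing assumptions are as follows.

\medskip\noindent
{\bf (A)} Each $\BB(\cdot;\lambda)$ is locally integrable and self-adjoint a.e.
There are a locally integrable matrix function $B_1\ge0$ and a continuous
function $\omega$ on $I\times I$, vanishing on the diagonal, such that for
$\lambda<\lambda'$
\begin{equation}\label{monotone}
0\le \BB(x;\lambda')-\BB(x;\lambda)\le\omega(\lambda,\lambda')B_1(x)
\quad\text{for a.e. }x.
\end{equation}
No nontrivial solution of \eqref{system} has $B_1y=0$ a.e. on all of $(a,b)$.

\medskip
The last requirement, called \emph{definiteness}, does not depend on $\lambda$.
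It can always be met by adding the identity to $B_1$ on a compact subinterval.
We fix $\lambda_*\in I$ and put $B_0=\BB(\cdot;\lambda_*)$. By the
\emph{linear case} we mean $\BB=B_0+\lambda B_1$, and there we also allow
complex $\lambda$. An endpoint is \emph{regular} if $B_0$ and $B_1$ are
integrable near it. We write $\Phi(x;\lambda)$ for the fundamental matrix of
\eqref{system} that equals the identity at a fixed interior point.

Let $\cH$ be the Hilbert space with inner product
$\langle f,g\rangle=\int_a^b(B_1f,g)\,dx$. The maximal relation $\cT_M$ consists
of the pairs $(y,f)\in\cH\times\cH$ for which $y$ has a locally absolutely
continuous representative satisfying
\begin{equation}\label{inhom}
Jy'=B_0y+B_1f.
\end{equation}
By definiteness the pair determines this representative, and we always use it.
A \emph{realization} is any self-adjoint linear relation $\cT\subset\cT_M$. Let
$\cD$ be the set of functions $y$ that occur in pairs of $\cT$, and let
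$[y,w]_a$ and $[y,w]_b$ be the limits of $(Jy,w)$ at the endpoints. Then $\cT$
is cut out of $\cT_M$ by the boundary conditions

\medskip\noindent
{\bf (BC)} $\quad[y,w]_a=[y,w]_b$ for all $w\in\cD$.

\medskip\noindent
We call $\cT$ \emph{separated} if both sides vanish for all $y,w\in\cD$. The
endpoint $b$ is \emph{limit point} if $[\cdot,\cdot]_b$ vanishes on all of
$\cT_M$, and likewise for $a$.

Let $E(\lambda)$ be the bounded self-adjoint multiplication operator on $\cH$
defined by $B_1E(\lambda)y=(\BB(\cdot;\lambda)-B_0)y$. By \eqref{monotone} it is
nondecreasing and norm continuous in $\lambda$. We set
\[
\cL(\lambda)=\cT-E(\lambda),\qquad m(\lambda)=\dim\ker\cL(\lambda),
\]
and we let $\sigma_{\ess}(\cL)$ be the set of $\lambda$ for which
$\cL(\lambda)$ is not Fredholm. Under {\bf (A)} alone, eigenvalues can fill an
interval. Following \cite{BKS}, we therefore use the spectral count
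\[
\cN([\lambda_1,\lambda_2))=\sum_{\lambda\in[\lambda_1,\lambda_2)}
\big(m(\lambda)-m(\lambda+)\big).
\]
If the eigenvalues are isolated, this is their number with multiplicity. In the
linear case $\cN((\lambda_1,\lambda_2))$ denotes the dimension, finite or
infinite, of the range of the spectral projection
$\one_{(\lambda_1,\lambda_2)}(\cT)$.

\begin{remark}\label{history}
The idea of counting eigenvalues by zeros of a Wronskian is due to Gesztesy,
Simon and Teschl \cite{GST}, who treated scalar Sturm--Liouville operators.
Gesztesy and Zinchenko \cite{GZ} extended it to Hamiltonian systems with regular
or limit-point endpoints. Using the Maslov index, Howard and Sukhtayev treated
regular systems that are nonlinear in $\lambda$ \cite{HS1}, then singular
systems that are linear in $\lambda$ \cite{HS2}, and then singular nonlinear
pencils \cite{HS3}. For regular systems without controllability, see Elyseeva
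\cite{El}. The main theorems of \cite{GZ,HS2,HS3} assume separated boundary
conditions, Atkinson's condition on every subinterval, and that the closed
interval $[\lambda_1,\lambda_2]$ misses the essential spectrum. We remove all
three restrictions.
\end{remark}

The following objects take the place of the frames in \cite{HS1}.

\begin{definition}\label{frames}
We denote by $\cS(\lambda,\lambda')$ the space of pairs $(u,v)$ of solutions of
\eqref{system}, at $\lambda$ and $\lambda'$ respectively, such that $u$ is
square integrable near $a$, $v$ is square integrable near $b$ (with weight
$B_1$), and $[u,w]_a=[v,w]_b$ for all $w\in\cD$. A \emph{frame} for this space
is a pair of matrix solutions $(\bU,\bV)$ whose pairs of columns form a basis.

For separated $\cT$, the columns of $\bX_a(\cdot;\lambda)$ are a basis of the
solutions $u$ that are square integrable near $a$ and have $[u,w]_a=0$ for all
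$w\in\cD$. We define $\bX_b(\cdot;\lambda)$ in the same way.
\end{definition}

\begin{definition}
A \emph{sweep} is a family of intervals $[c(s),d(s)]$, $0\le s<1$, that is
continuous and nondecreasing in $s$, with $c(0)=d(0)$, and with $c(s)\to a$ and
$d(s)\to b$ as $s\to1$. The intervals lie in $(a,b)$, except that they may
contain a regular endpoint.
\end{definition}

The next two conditions are optional. They serve only to make zeros isolated.

\medskip\noindent
{\bf (B)} No nontrivial solution at $\lambda_1$ has
$(\BB(\cdot;\lambda_2)-\BB(\cdot;\lambda_1))y=0$ a.e. on a subinterval.

\medskip\noindent
{\bf (B$'$)} If \eqref{inhom} holds and $B_1y=0$ a.e. on a subinterval, then
$y=0$ there.

\medskip
Our first theorem allows nonlinear dependence on $\lambda$.

\begin{theorem}\label{pencil-theorem}
Assume {\bf (A)}. Let $\cT$ be any realization, and let $\lambda_1<\lambda_2$
lie in $I$.

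\smallskip\noindent
(i) Suppose $[\lambda_1,\lambda_2]\cap\sigma_{\ess}(\cL)=\emptyset$. Then
$\cS(\lambda_1,\lambda_2)$ has dimension $2n$. Given a frame $(\bU,\bV)$ for it,
set
\[
k(x)=\dim\ker\big(\bU(x)-\bV(x)\big)\quad(a<x<b),\qquad k(b)=m(\lambda_1).
\]
Then $k$ is a step function, as is $m$ on $[\lambda_1,\lambda_2]$, and
\begin{equation}\label{count1}
\cN([\lambda_1,\lambda_2))=\sum_{x\in(a,b]}\big(k(x)-k(x-)\big).
\end{equation}
For separated $\cT$ we have
$k(x)=\dim\ker\bX_a(x;\lambda_1)^*J\bX_b(x;\lambda_2)$. Under {\bf (B)},
\begin{equation}\label{count1B}
\cN([\lambda_1,\lambda_2))=m(\lambda_1)+\sum_{x\in(a,b)}k(x).
\end{equation}

\noindent
(ii) Suppose only that $[\lambda_1,\lambda_2)\cap\sigma_{\ess}(\cL)=\emptyset$.
Given a sweep and a frame $(\bU,\bV)$ for $\cS(\lambda_1,\lambda_1)$, set
\[
k(s)=\dim\ker\big(\Phi(c(s);\lambda_2)^{-1}\bU(c(s))
-\Phi(d(s);\lambda_2)^{-1}\bV(d(s))\big).
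\]
Then $\cN([\lambda_1,\lambda_2))=\sum_{s\in[0,1)}(k(s)-k(s+))$, whether finite
or infinite.
\end{theorem}

If both endpoints are regular, $k(b)$ is the nullity of the Wronskian at $b$,
and \eqref{count1B} is the counting formula in Theorems 1.1 and 1.2 of
\cite{HS1}. (Remark \ref{HS-remark} shows that the hypotheses used there are
also covered.) For two singular endpoints, in the setting of \cite{HS2}, it was
known that $\cN([\lambda_1,\lambda_2))$ is at least the sum in \eqref{count1B},
with equality when neither $\lambda_1$ nor $\lambda_2$ is an eigenvalue. We see
that the deficit is exactly $m(\lambda_1)$. In contrast with \cite{HS3}, we need
neither differentiability nor strict monotonicity in $\lambda$. That paper does
let the boundary condition at a regular endpoint depend on $\lambda$, which we
do not consider.

If $a$ is regular, $\cT$ is separated and the sweep is $[a,x]$, then the nullity
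in (ii) is that of $\bX_b(x;\lambda_1)^*J\bX_a(x;\lambda_2)$. This is the
formula of \cite{GZ}, now with no condition at $\lambda_2$ and no limit-point
assumption. Reflecting both $x$ and $\lambda$ gives the corresponding statements
for $(\lambda_1,\lambda_2]$.

One would like a formula that holds for all $\lambda_1<\lambda_2$ and requires
no advance knowledge of the spectrum. The difficulty is that square integrable
solutions need not exist at points of the essential spectrum. We get around it
by imposing the boundary conditions at the non-real points
\[
z_\pm=\frac{\lambda_1+\lambda_2}{2}\pm i\,\frac{\lambda_2-\lambda_1}{2},
\]
where such solutions always exist. Let $(\bU_\pm,\bV_\pm)$ be frames for the
$2n$-dimensional spaces $\cS(z_\pm,z_\pm)$. For a sweep $c=c(s)$, $d=d(s)$, put
\begin{equation}\label{bigW}
\begin{gathered}
W_{\pm,j}=\bV_\pm(d)^*J\Phi(d;\lambda_j)-\bU_\pm(c)^*J\Phi(c;\lambda_j),
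\qquad j=1,2,\\
\mathbb{W}(s)=\begin{pmatrix}W_{-,2}& iW_{-,1}\\ W_{+,2}&-iW_{+,1}\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{theorem}\label{universal-theorem}
In the linear case, let $\cT$ be any realization and let $\lambda_1<\lambda_2$
be any real numbers. For every sweep, $k(s)=\dim\ker\mathbb{W}(s)$ is a step
function on compact subintervals of $[0,1)$, and
\begin{equation}\label{count2}
\cN((\lambda_1,\lambda_2))=\sum_{s\in[0,1)}\big(k(s)-k(s+)\big).
\end{equation}
If {\bf (B$'$)} holds and the sweep is strictly increasing, then
\[
\cN((\lambda_1,\lambda_2))=\sum_{s\in(0,1)}\dim\ker\mathbb{W}(s).
\]
\end{theorem}

If $a$ is regular, $\cT$ is separated and the sweep is $[a,x]$, the nullity is
unchanged when the blocks in \eqref{bigW} are replaced by the $n\times n$
Wronskians $W_{\pm,j}=\bX_b(x;z_\pm)^*J\bX_a(x;\lambda_j)$. We know of no earlier
formula of this kind. Proposition \ref{linearize} transfers it to nonlinear
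pencils that increase uniformly in $\lambda$.

It remains to ask how far the classical Wronskian can be pushed. A
\emph{Lagrangian solution} is a $2n\times n$ matrix solution $\bX$ of rank $n$
with $\bX^*J\bX=0$. For Lagrangian solutions $\bX_1$ at $\lambda_1$ and $\bX_2$
at $\lambda_2$, put $k(x)=\dim\ker\bX_1(x)^*J\bX_2(x)$ and
\[
\cZ_{c,d}=\sum_{x\in(c,d)}\big(k(x)-k(x-)\big)-k(d-),\qquad
\cZ(\bX_1,\bX_2)=\lim_{c\downarrow a,\ d\uparrow b}\cZ_{c,d}.
\]
The limit exists in $\{0,1,\dots,\infty\}$ by Lemma \ref{truncation}. Under
{\bf (B)} it is simply $\sum_{x\in(a,b)}k(x)$.

Let $\cT$ be separated. We call $(\bX_1,\bX_2)$ \emph{admissible} if $\bX_1$
satisfies the boundary condition at $a$ in case $a$ is regular, and $\bX_2$
satisfies the one at $b$ in case $b$ is regular. When $(\lambda_1,\lambda_2)$
misses the essential spectrum, we call $(\bX_1,\bX_2)$ a \emph{limit pair} if
its column spans are the limits of those of
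$(\bX_a(\cdot;\mu_1),\bX_b(\cdot;\mu_2))$ along some sequence
$\mu_1\downarrow\lambda_1$, $\mu_2\uparrow\lambda_2$. Limit pairs exist by
compactness of the Grassmannian, and they are admissible.

\begin{theorem}\label{edge-theorem}
In the linear case, let $\cT$ be separated, and let each endpoint be regular or
limit point. Then for all real $\lambda_1<\lambda_2$,
\begin{equation}\label{count3}
\cN((\lambda_1,\lambda_2))=\min\{\cZ(\bX_1,\bX_2):(\bX_1,\bX_2)\text{ admissible}\}.
\end{equation}
(i) If $(\lambda_1,\lambda_2)$ misses the essential spectrum, every limit pair
attains the minimum.

\smallskip\noindent
(ii) If $a$ is regular and $b$ is limit point, the pair
$(\bX_a(\cdot;\lambda_1),\bX_a(\cdot;\lambda_2))$ attains the minimum.
\end{theorem}

For $n=1$, results of this type are in \cite{GST} and, for canonical systems,
in \cite{RS}. Limit-circle endpoints are also covered, since the substitution
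$y=\Phi(x;0)\tilde y$ makes them regular. For $n>1$ there are intermediate
cases, and these really must be excluded.

\begin{theorem}\label{counterexample}
There is a real $2\times2$ Sturm--Liouville system on $[0,\infty)$, regular at
$0$, with a separated realization such that $\inf\sigma_{\ess}(\cT)=0$ and
$\cN((-2,0))=1$, while for every limit pair associated with $(-2,0)$ the matrix
$\bX_1(x)^*J\bX_2(x)$ is invertible for all $x>0$.
\end{theorem}

Section \ref{frames-section} collects the facts we need about boundary
conditions and frames. Section \ref{paths-section} proves a counting principle
for monotone paths of operators, which takes over the role of the Maslov box in
\cite{HS1}. Theorems \ref{pencil-theorem}--\ref{edge-theorem} are proved in
Section \ref{proofs}. Section \ref{applications} contains applications and the
proof of Theorem \ref{counterexample}.

\section{Boundary Conditions and Frames}\label{frames-section}

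A self-adjoint relation $T$ is the orthogonal sum of a self-adjoint operator in
a closed subspace $\cH_0$ and the relation $\{0\}\times\cH_0^\perp$. Its spectrum
and spectral projections are those of the operator part, and its resolvents
vanish on $\cH_0^\perp$. For bounded $D$ we write
$T-D=\{(y,f-Dy):(y,f)\in T\}$. By Weyl's criterion, $T$ fails to be Fredholm
exactly when it has a \emph{singular sequence}, that is, pairs $(y_j,f_j)\in T$
with $y_j\rightharpoonup0$, $y_j\not\to0$ and $f_j\to0$.

For $(y,f),(w,g)\in\cT_M$ we have Green's identity
\[
\langle f,w\rangle-\langle y,g\rangle=[y,w]_b-[y,w]_a,
\]
which together with $\cT=\cT^*$ gives {\bf (BC)}. We use two standard facts; see
\cite{LM,BHSW}. First, the adjoint of the relation formed by the compactly
supported pairs in $\cT_M$ is $\cT_M$. Second, separated conditions at a regular
endpoint require the value of $y$ there to lie in a Lagrangian subspace, and for
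a definite system with two regular endpoints any two such conditions define a
realization.

With $\Phi=\Phi(\cdot;\lambda_*)$, the solutions of \eqref{inhom} are
\begin{equation}\label{variation}
y(x)=\Phi(x)\zeta+\Phi(x)J^{-1}\int_c^x\Phi^*B_1f\,dt .
\end{equation}
The kernels of the matrices $\int_c^d\Phi^*B_1\Phi\,dt$ decrease to $\{0\}$ as
$[c,d]$ grows. These matrices are therefore invertible for all large $[c,d]$,
and we call such intervals \emph{definite}. Taking $f=\Phi\zeta'$ in
\eqref{variation}, we see that on a definite interval any prescribed values
$y(c)$, $y(d)$ are attained by a pair $(y,f)$ that depends linearly on them. We
refer to this as \emph{patching}.

\begin{lemma}\label{compactness}
If $(y_j,f_j)\in\cT_M$ tends weakly to $0$, then $\chi_{[c,d]}y_j\to0$ in $\cH$
for every compact interval $[c,d]$, which may contain regular endpoints.
\end{lemma}

\begin{proof}
The second term of \eqref{variation} is uniformly bounded on $[c,d]$ and tends
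to $0$ pointwise, hence in norm. The first term then tends weakly to $0$, and it
lies in a fixed finite-dimensional space.
\end{proof}

\begin{lemma}\label{frame-lemma}
Fix $x\in(a,b)$. Let $\lambda,\lambda'\in I$ or, in the linear case, let
$\lambda=\lambda'\notin\mathbb{R}$. Put
$E=\chi_{(a,x)}E(\lambda)+\chi_{(x,b)}E(\lambda')$, and in the real case assume
that $\cT-E$ is Fredholm.

\smallskip\noindent
(i) We have $\dim\cS(\lambda,\lambda')=2n$, and
$\dim\ker(\cT-E)=\dim\ker(\bU(x)-\bV(x))$ for any frame.

\smallskip\noindent
(ii) If $\cT$ is separated, then $\bX_a(\cdot;\lambda)$ and
$\bX_b(\cdot;\lambda')$ have $n$ columns each, and $\bU=(\bX_a\ \ 0)$,
$\bV=(0\ \ \bX_b)$ is a frame. In the real case $\bX_a$ and $\bX_b$ are
Lagrangian, and the nullity in (i) equals that of $\bX_a(x)^*J\bX_b(x)$.

\smallskip\noindent
(iii) In the non-real case, let $(\bU,\bV)$ be a frame for
$\cS(\bar\lambda,\bar\lambda)$. Then $(\xi,\eta)=(u(c),v(d))$ for some
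$(u,v)\in\cS(\lambda,\lambda)$ if and only if $\bV(d)^*J\eta=\bU(c)^*J\xi$.
\end{lemma}

\begin{proof}
(i) Identify $(u,v)\in\cS=\cS(\lambda,\lambda')$ with the function equal to $u$
on $(a,x)$ and to $v$ on $(x,b)$. The kernel of the jump map
$(u,v)\mapsto v(x)-u(x)$ is then $\ker(\cT-E)$, which gives the second claim.

Given $\xi\in\mathbb{C}^{2n}$, patching provides compactly supported $y_0$ and
$f_0$ such that $y_0$ jumps by $\xi$ at $x$ and
$Jy_0'=B_0y_0+B_1(Ey_0+f_0)$ elsewhere. Subtracting from $y_0$, we see that
$\xi$ is the jump of an element of $\cS$ if and only if $f_0\in\ran(\cT-E)$. In
the non-real case $\cT-E$ is bijective, so the jump map is bijective too. In the
real case $\ran(\cT-E)=\ker(\cT-E)^\perp$, and integration by parts gives
$\langle f_0,w\rangle=-(J\xi,w(x))$ for $w\in\ker(\cT-E)$. Since
$w\mapsto w(x)$ is injective on this kernel, the range of the jump map has
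dimension $2n-\dim\ker(\cT-E)$. Hence $\dim\cS=2n$.

(ii) Any $(u,v)\in\cS$ can be patched to an element of $\cD$, so
$[u,w]_a=[v,w]_b=0$ for $w\in\cD$. Thus $\cS$ is the product of the spans of
$\bX_a$ and $\bX_b$. Patching $u$ to zero shows that $[u,u]_a=0$, whence
\[
(Ju(x),u(x))=2i\operatorname{Im}\lambda\int_a^x(B_1u,u)\,dt .
\]
The form $-i(J\cdot,\cdot)$ has signature $(n,n)$. It is semidefinite on the
span of $\bX_a(x)$, and zero there in the real case. The same holds for
$\bX_b(x)$. Both spans therefore have dimension at most $n$, and by (i) exactly
$n$. In the real case each of the two nullities is the dimension of the
intersection of these Lagrangian subspaces.

(iii) For $(u,v)\in\cS(\lambda,\lambda)$ and
$(\tilde u,\tilde v)\in\cS(\bar\lambda,\bar\lambda)$, the functions
$(Ju,\tilde u)$ and $(Jv,\tilde v)$ are constant. They are equal, because
$(\tilde u,\tilde v)$ can be patched to an element of $\cD$. So the stated
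condition is necessary. It is sufficient because both descriptions define
subspaces of $\mathbb{C}^{4n}$ of dimension $2n$.
\end{proof}

\section{Monotone Paths of Operators}\label{paths-section}

In this section $T$ is a self-adjoint relation with a bounded, everywhere
defined inverse $R$, which need not be injective. For a bounded operator $D\ge0$
we put
\[
K(D)=D^{1/2}RD^{1/2},\qquad \beta(D)=\dim\ran\one_{(1,\infty)}(K(D)),
\]
and we call $D$ \emph{subcritical} if $\sigma_{\ess}(K(D))\subset(-\infty,1)$.
The first lemma is the familiar Birman--Schwinger principle in a spectral gap;
see, e.g., \cite{ADH}. The idea of counting eigenvalues by truncating an
integral operator appears in \cite{GG}.

\begin{lemma}\label{BS}
(a) We have $\dim\ker(T-D)=\dim\ker(1-K(D))$, and $T-D$ is Fredholm if and only
if $1\notin\sigma_{\ess}(K(D))$.

\smallskip\noindent
(b) If $0\le D\le V$, then $\beta(D)\le\beta(V)$. If in addition $V$ is
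subcritical, so is $D$.

\smallskip\noindent
(c) If $0\le D_j\le V$ and $D_j\to V$ strongly, then $\beta(D_j)\to\beta(V)$.

\smallskip\noindent
(d) Let $D_s\ge0$ be a norm continuous path with every $T-D_s$ Fredholm. If one
$D_s$ is subcritical, then all are.
\end{lemma}

\begin{proof}
(a) The pair $(y,f)$ lies in $T-D$ if and only if $y=R(f+Dy)$. Hence
$y\mapsto D^{1/2}y$ and $u\mapsto RD^{1/2}u$ are mutually inverse maps between
the two kernels. The same maps carry singular sequences to singular sequences.

(b) Since $\|D^{1/2}y\|\le\|V^{1/2}y\|$, there is a contraction $\Gamma$ with
$D^{1/2}=V^{1/2}\Gamma$. Then $K(D)=\Gamma^*K(V)\Gamma$. For $\kappa>0$, the map
$\Gamma$ sends a subspace on which $K(D)-\kappa$ is positive definite
injectively to one on which $K(V)-\kappa$ is positive definite. Both claims
follow.

(c) We have $K(D_j)\to K(V)$ strongly. If $K(V)-1$ is positive definite on a
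finite-dimensional subspace, then so is $K(D_j)-1$ for large $j$. Now use (b).

(d) The number $\max(\sigma_{\ess}(K(D_s))\cup\{0\})$ is continuous in $s$, and
by (a) it never equals $1$.
\end{proof}

The next proposition says that the number of crossings along a monotone path
depends only on its ends. It is essential that strong continuity suffices,
because cutoffs do not vary continuously in norm.

\begin{proposition}\label{path}
Let $D_s\ge0$, $0\le s\le1$, be a nondecreasing, strongly continuous path of
bounded operators, with $D_s$ subcritical for $s<1$. Put $k(s)=\dim\ker(T-D_s)$.
Then $k$ is an upper semicontinuous step function on compact subintervals of
$[0,1)$, and on $[0,1]$ if $D_1$ is subcritical. Moreover,
\begin{equation}\label{path-count}
\sum_{s\in[0,1)}\big(k(s)-k(s+)\big)=\beta(D_1)-\beta(D_0).
\end{equation}
If $k>0$ on a nondegenerate interval, then there are $s<s'$ in that interval and
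a nonzero $y\in\ker(T-D_s)$ with $(D_{s'}-D_s)y=0$.
\end{proposition}

\begin{proof}
We may assume that $V:=D_1$ is subcritical. The general case follows by applying
the result on $[0,s']$ and letting $s'\to1$, using Lemma \ref{BS}(c).

{\it Reduction to a matrix.} If $A$ is bounded and $1\pm A^*RA$ is invertible,
then solving $y=R(f\mp AA^*y)$ gives
\begin{equation}\label{woodbury}
(T\pm AA^*)^{-1}=R\mp RA(1\pm A^*RA)^{-1}A^*R .
\end{equation}
Write $K=K(V)$, and choose $\kappa\in[\frac12,1)$ so that
$P=\one_{(\kappa,\infty)}(K)$ has finite rank. Let $C:\ran P\to\cH$ be the
restriction of $\sqrt2\,V^{1/2}$. Then $C^*RC=2K|_{\ran P}\ge0$. By
\eqref{woodbury}, $R_0=(T+CC^*)^{-1}$ is bounded, and
\[
V^{1/2}R_0V^{1/2}=K(1-P)+KP(1+2KP)^{-1}\le\kappa .
\]
As in Lemma \ref{BS}(b), it follows that $D^{1/2}R_0D^{1/2}\le\kappa$ whenever
$0\le D\le V$. A second use of \eqref{woodbury} shows that the operators
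\[
R_D=(T+CC^*-D)^{-1},\qquad 0\le D\le V,
\]
exist and are uniformly bounded. They satisfy
\begin{equation}\label{resolvent}
R_{D'}-R_D=R_{D'}(D'-D)R_D .
\end{equation}

Let $G(D)=C^*R_DC$, a self-adjoint operator on the finite-dimensional space
$\ran P$. By \eqref{resolvent}, $G$ is continuous with respect to strong
convergence of $D$, and for $D\le D'$,
\begin{equation}\label{G-monotone}
\langle(G(D')-G(D))e,e\rangle
=\int_0^1\big\|(D'-D)^{1/2}R_{D+t(D'-D)}Ce\big\|^2dt\ge0 .
\end{equation}
Also, $y\in\ker(T-D)$ if and only if $y=R_DCC^*y$. So $e\mapsto R_DCe$ is an
isomorphism of $\ker(1-G(D))$ onto $\ker(T-D)$.

{\it The count.} Let $\gamma_1(s)\ge\gamma_2(s)\ge\cdots$ be the eigenvalues of
$G(D_s)$. They are continuous and nondecreasing, so each set
$\{s:\gamma_j(s)=1\}$ is a closed interval, a point, or empty. The function $k$
is the sum of the indicator functions of these sets. The $j$th set contributes
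$1$ to the left side of \eqref{path-count} if $\gamma_j(0)\le1<\gamma_j(1)$, and
$0$ otherwise. That side therefore equals $\nu(D_1)-\nu(D_0)$, where $\nu(D)$ is
the number of eigenvalues of $G(D)$ greater than $1$.

Now apply this conclusion, with the same $G$, to the path $s\mapsto sD$, where
$0\le D\le V$. Its nullity is $\dim\ker(1-sK(D))$, so we obtain
$\nu(D)-\nu(0)=\beta(D)$. This proves \eqref{path-count}.

{\it Persistent kernels.} If $k>0$ on an interval, then
$\gamma_j(s)=\gamma_j(s')=1$ for some $j$ and some $s<s'$ in it. Take a unit
vector $e$ in the span of the first $j$ eigenvectors of $G(D_s)$ that is
orthogonal to the first $j-1$ eigenvectors of $G(D_{s'})$. Then
\[
1\le\langle G(D_s)e,e\rangle\le\langle G(D_{s'})e,e\rangle\le1 .
\]
Equality on the left forces $G(D_s)e=e$. Equality in the middle makes the
continuous integrand in \eqref{G-monotone} vanish at $t=0$. Thus $y=R_{D_s}Ce$
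has the required properties.
\end{proof}

\section{Proofs of Theorems \ref{pencil-theorem}--\ref{edge-theorem}}\label{proofs}

Given a sweep, we write $\chi_s$ for multiplication by the indicator function of
$[c(s),d(s)]$, and we put $\chi_1=1$. This path is nondecreasing and strongly
continuous, and $\chi_0=0$.

\subsection{Proof of Theorem \ref{pencil-theorem}}

Let $F$ be the orthogonal projection onto $\ker\cL(\lambda_1)$. Since
$\cL(\lambda_1)$ is Fredholm, $F$ has finite rank and $T=\cL(\lambda_1)+F$ has a
bounded inverse $R$. Put
\[
D(\lambda)=F+E(\lambda)-E(\lambda_1),\qquad \Delta=E(\lambda_2)-E(\lambda_1),
\]
so that $\cL(\lambda)=T-D(\lambda)$.

{\it The path in $\lambda$.} The operator $D(\lambda_1)=F$ is subcritical. By
Lemma \ref{BS}(d), so is $D(\lambda)$ for $\lambda_1\le\lambda<\lambda_2$, and in
case (i) also for $\lambda=\lambda_2$. In both cases Proposition \ref{path} gives
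\begin{equation}\label{lambda-count}
\cN([\lambda_1,\lambda_2))=\beta(F+\Delta)-\beta(F).
\end{equation}

{\it The path in $x$, case (i).} As $x$ decreases from $b$ to $a$, the operators
$F+\chi_{(x,b)}\Delta$ increase from $F$ to $F+\Delta$, continuously in the
strong topology. They are subcritical by Lemma \ref{BS}(b). Hence
\[
T-F-\chi_{(x,b)}\Delta=\cT-\chi_{(a,x)}E(\lambda_1)-\chi_{(x,b)}E(\lambda_2)
\]
is Fredholm. By Lemma \ref{frame-lemma} its nullity is $k(x)$, and the claims
about frames hold. At $x=b$ its nullity is $m(\lambda_1)$. Proposition
\ref{path} and \eqref{lambda-count} now give \eqref{count1}.

Suppose $k>0$ on an interval. Then there are $x'<x$ and a nonzero $y$ in the
kernel at $x$ with $\Delta y=0$ on $(x',x)$. On $(a,x)$ the function $y$ is a
nontrivial solution at $\lambda_1$, so {\bf (B)} fails. Under {\bf (B)} the step
function $k$ therefore vanishes off a finite set, and \eqref{count1B} follows.

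{\it The sweep, case (ii).} Take $D_s=F+\chi_s\Delta$. For $s<1$, Lemma
\ref{compactness} shows that $\chi_sR$ is compact. Hence so are $D_s^{1/2}R$ and
$K(D_s)$, and $D_s$ is subcritical. An element of $\ker(T-D_s)$ is the same
thing as a pair $(u,v)\in\cS(\lambda_1,\lambda_1)$ for which $u(c(s))$ and
$v(d(s))$ are joined by a solution at $\lambda_2$. This kernel thus has
dimension $k(s)$, and we conclude from Proposition \ref{path} and
\eqref{lambda-count}. \qed

\begin{remark}\label{HS-remark}
In \cite{HS1} both endpoints are regular and $\|\BB_\lambda\|\le b_1\in L^1$.
Monotonicity is replaced there by
$\BB(\cdot;\lambda_1)\le\BB(\cdot;\lambda_2)$, together with a condition that
gives $\int(\BB_\lambda y,y)\,dx>0$ for every eigenfunction. Formula
\eqref{count1} holds under these hypotheses as well. Take $B_1=(1+b_1)I_{2n}$.
Resolvents are compact by Lemma \ref{compactness}, so every $D\ge0$ is
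subcritical. Replace $F$ by a large scalar $t$ such that $T$ is invertible and
$0\le D(\lambda)\le2t$, and construct $G$ with $V=2t$. By \eqref{resolvent},
$G(D(\lambda))$ is differentiable, and on $\ker(1-G)$ its derivative is the
positive form $\int(\BB_\lambda y,y)\,dx$. Its eigenvalues therefore cross $1$
strictly upward, which gives \eqref{lambda-count}. The rest of the proof is
unchanged. The remaining hypothesis in \cite{HS1} says that $k$ is not positive
throughout any interval, and it turns \eqref{count1} into \eqref{count1B}.
\end{remark}

\subsection{Proof of Theorem \ref{universal-theorem}}

Write $\lambda_1=\mu-r$ and $\lambda_2=\mu+r$, so that $z_\pm=\mu\pm ir$. Let
$R_\pm=(\cT-z_\pm)^{-1}$, and define the bounded self-adjoint operator
\[
Q=2r^2R_+R_-=-ir(R_+-R_-).
\]
On the operator part of $\cT$ it is the function $2r^2/((t-\mu)^2+r^2)$ of
$\cT$, and it vanishes on the orthogonal complement. This function exceeds $1$
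exactly when $t\in(\lambda_1,\lambda_2)$.

We apply Section \ref{paths-section} to $T=\{(Qf,f):f\in\cH\}$, whose inverse is
$Q$, and to $D_s=\chi_s$. Then $\beta(D_0)=0$ and
$\beta(D_1)=\cN((\lambda_1,\lambda_2))$. For $s<1$ the operator $\chi_sQ\chi_s$
is compact by Lemma \ref{compactness}. So \eqref{count2} follows from
Proposition \ref{path} once we show that
\begin{equation}\label{kernel-claim}
\dim\{y\in\cH:y=Q\chi_sy\}=\dim\ker\mathbb{W}(s).
\end{equation}

Fix $s$, and write $[c,d]=[c(s),d(s)]$. If $y=Q\chi_sy$, put
$w_\pm=rR_\pm\chi_sy$. Then $w_\pm\in\cD$, $y=-i(w_+-w_-)$, and
\begin{equation}\label{w-system}
Jw_\pm'=(B_0+z_\pm B_1)w_\pm-ir\chi_sB_1(w_+-w_-).
\end{equation}
Conversely, let $w_\pm\in\cD$ solve \eqref{w-system}, and put $y=-i(w_+-w_-)$.
Then $w_\pm=rR_\pm\chi_sy$, so $y=Q\chi_sy$. If $y=0$ in $\cH$, then $w_\pm=0$ as
functions, by definiteness. The left side of \eqref{kernel-claim} is thus the
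dimension of the space of solutions of \eqref{w-system} in $\cD\times\cD$.

Outside $[c,d]$, equation \eqref{w-system} is \eqref{system} at $z_\pm$. Inside,
with $\tau=J\frac{d}{dx}-B_0-\mu B_1$, it reads
\[
\tau w_+=rB_1(iw_-),\qquad \tau(iw_-)=rB_1w_+ .
\]
The substitution
\[
w_+=y_2+iy_1,\qquad iw_-=y_2-iy_1
\]
turns this into $\tau y_2=rB_1y_2$ and $\tau y_1=-rB_1y_1$. That is,
$y_j=\Phi(\cdot;\lambda_j)\zeta_j$ with $\zeta_j\in\mathbb{C}^{2n}$. The
continuations of $w_\pm$ beyond $[c,d]$ lie in $\cD$ exactly when the values of
$y_2\pm iy_1$ at $c$ and $d$ are those of an element of $\cS(z_\pm,z_\pm)$. By
Lemma \ref{frame-lemma}(iii), this means
\[
W_{-,2}\zeta_2+iW_{-,1}\zeta_1=0,\qquad W_{+,2}\zeta_2-iW_{+,1}\zeta_1=0 .
\]
This proves \eqref{kernel-claim}, and also shows that $k(0)=0$.

Finally, assume {\bf (B$'$)}, let the sweep be strictly increasing, and suppose
that $k>0$ on an interval. Proposition \ref{path} gives a nonzero $y=Q\chi_sy$
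with $B_1y=0$ on an open interval disjoint from $[c(s),d(s)]$. By {\bf (B$'$)},
$w_+=w_-$ on that interval. Subtracting the two equations \eqref{w-system} gives
$B_1w_+=0$ there, so $w_\pm=0$ there by {\bf (B$'$)} again. Uniqueness for
\eqref{w-system} then gives $y=0$, a contradiction. Hence $k(s+)=0$ for all $s$.
\qed

\subsection{Proof of Theorem \ref{edge-theorem}}

We truncate the problem, using boundary conditions read off from solutions, and
compare quadratic forms. Both devices are classical in the scalar theory; see
\cite{SW,GST,RS}. On a self-adjoint relation $T$, the form
\[
q\big((y,f),(w,g)\big)=\langle f-\lambda_1y,\,g-\lambda_2w\rangle
\]
is Hermitian. By the spectral theorem, its negative index is
$\dim\ran\one_{(\lambda_1,\lambda_2)}(T)$, and the pairs $(w,\lambda_2w)\in T$
are $q$-orthogonal to all of $T$.

\begin{lemma}\label{truncation}
In the linear case, let $\bX_1$ and $\bX_2$ be Lagrangian solutions at
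$\lambda_1$ and $\lambda_2$. Let $[c,d]$ be a definite interval, which may
contain regular endpoints. Let $\cT_{c,d}$ be the realization on $[c,d]$ defined
by $y(c)\in\ran\bX_1(c)$ and $y(d)\in\ran\bX_2(d)$. Then $\cZ_{c,d}$ is the
negative index of $q$ on $\cT_{c,d}$. It is nondecreasing in $[c,d]$, and lower
semicontinuous as a function of $\lambda_1$, $\lambda_2$, $\ran\bX_1(c)$ and
$\ran\bX_2(d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{compactness}, $\cT_{c,d}$ has no essential spectrum. Theorem
\ref{pencil-theorem}(i) applies to it, so $k$ is a step function on $[c,d]$.
Subtracting $m(\lambda_1)=k(d)$ from \eqref{count1} shows that $\cZ_{c,d}$ is the
number of eigenvalues of $\cT_{c,d}$ in $(\lambda_1,\lambda_2)$. This is the
first claim.

Lowering $c$ adds nonnegative terms to $\cZ_{c,d}$. Raising $d$ to $d'$ adds
$\sum_{x\in[d,d')}(k(x)-k(x+))$, which is also nonnegative.

For semicontinuity, take a basis of a maximal negative definite subspace. By
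patching, small corrections make these pairs satisfy any nearby boundary
conditions. The Gram matrix of $q$ changes little under these corrections and
under small changes of $\lambda_1$ and $\lambda_2$, so it stays negative
definite.
\end{proof}

Write $N=\cN((\lambda_1,\lambda_2))$. At a regular endpoint we take $c=a$ or
$d=b$. This does not affect $\cZ$, because $k$ is a step function up to that
endpoint.

{\it The lower bound.} Let $\cT'$ consist of the pairs in $\cT$ that vanish near
each limit-point endpoint. We claim that $\cT'$ is dense in $\cT$. It contains
all compactly supported pairs of $\cT_M$, so any $(w,g)\in(\cT')^*$ lies in
$\cT_M$. Given $(y,f)\in\cT$, patch it to a pair $(\tilde y,\tilde f)$ that
agrees with it near regular endpoints and vanishes near limit-point endpoints.
The functions $y$ and $\tilde y$ have the same boundary forms against every
element of $\cT_M$. Hence $(\tilde y,\tilde f)\in\cT'$, and so
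$[y,w]_a=[y,w]_b$. This shows that $(\cT')^*\subset\cT^*=\cT$, which proves the
claim.

Since $q$ is continuous, for each finite $N'\le N$ it is negative definite on an
$N'$-dimensional subspace of $\cT'$. For any admissible pair and all large
$[c,d]$, this subspace lies in $\cT_{c,d}$. Therefore $\cZ(\bX_1,\bX_2)\ge N$.
If $N=\infty$ the theorem follows, so we now assume that $N<\infty$. Then
$(\lambda_1,\lambda_2)$ misses the essential spectrum.

{\it Limit pairs.} For $\lambda_1<\mu_1<\mu_2<\lambda_2$, subtracting $m(\mu_1)$
from \eqref{count1} gives
\[
\cZ\big(\bX_a(\cdot;\mu_1),\bX_b(\cdot;\mu_2)\big)=\cN((\mu_1,\mu_2))\le N .
\]
By Lemma \ref{truncation}, every limit pair has $\cZ_{c,d}\le N$ for all
definite $[c,d]$. This proves (i) and \eqref{count3}.

{\it The half-line.} Let $\bX_j=\bX_a(\cdot;\lambda_j)$. For each
$(y,f)\in\cT_{a,d}$ there is a unique solution $w=\bX_2\zeta$ with $w(d)=y(d)$,
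and $(w,\lambda_2w)\in\cT_{a,d}$. The linear map
$(y,f)\mapsto(y-w,f-\lambda_2w)$ preserves $q$. Its values, extended by zero
beyond $d$, lie in $\cT$. Hence $\cZ_{a,d}\le N$, which proves (ii). \qed

\section{Applications}\label{applications}

\subsection{Dirac and Sturm--Liouville Systems}

Conditions {\bf (B)} and {\bf (B$'$)} hold for Dirac systems, where $B_1>0$ a.e.
They also hold for
\[
-(P\phi')'+V\phi=\lambda\varrho\phi,
\]
where $P^{-1}$, $V$ and $\varrho$ are locally integrable self-adjoint
$n\times n$ matrices and $\varrho>0$. Here $y=(\phi,P\phi')$ and
$B_1=\diag(\varrho,0)$, so $B_1y=0$ on an interval forces $y=0$ there.

For instance, let $a$ be regular and $b$ limit point. Let the columns of
$\phi_j$ be a basis of the solutions at $\lambda_j$ that satisfy the boundary
condition at $a$. Theorem \ref{edge-theorem}(ii) gives, for all real
$\lambda_1<\lambda_2$,
\[
\dim\ran\one_{(\lambda_1,\lambda_2)}(\cT)
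=\sum_{x\in(a,b)}\dim\ker\big(\phi_1^*P\phi_2'-(P\phi_1')^*\phi_2\big)(x).
\]
Only initial value problems appear on the right, and $\lambda_1$, $\lambda_2$
may be band edges.

\subsection{Uniformly Increasing Pencils}

Theorems \ref{universal-theorem} and \ref{edge-theorem} can be applied to
nonlinear pencils by means of the following proposition.

\begin{proposition}\label{linearize}
Let {\bf (A)} hold on $I=[\lambda_1,\lambda_2]$ with $B_0=\BB(\cdot;\lambda_1)$
and $B_1=\BB(\cdot;\lambda_2)-B_0$. Suppose that for all $\lambda<\lambda'$ there
is an $\epsilon>0$ with
$\BB(\cdot;\lambda')-\BB(\cdot;\lambda)\ge\epsilon B_1$. Let
$N=\sum_{\lambda_1<\lambda<\lambda_2}m(\lambda)$ if $(\lambda_1,\lambda_2)$
misses $\sigma_{\ess}(\cL)$, and let $N=\infty$ otherwise. Then
$N=\dim\ran\one_{(0,1)}(\cT)$.
\end{proposition}

\begin{proof}
We compare the families $E(\lambda)$, $\lambda_1<\lambda<\lambda_2$, and $t$,
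$0<t<1$. Both are strictly increasing. By the last claim of Proposition
\ref{path}, their eigenvalues are isolated on intervals free of essential
spectrum. We have $E(\lambda)\to0$ and $E(\lambda)\to1$ in norm at the two ends,
and each $E(\lambda)$ lies between $\epsilon$ and $1-\epsilon$ for some
$\epsilon>0$. So any compact piece of either family lies, in the operator order,
between the ends of a compact piece of the other.

Suppose one family has a finite count. Construct $T$ as in the proof of Theorem
\ref{pencil-theorem} for a compact piece of it. By Lemma \ref{BS}(a),(b) and
\eqref{path-count}, any piece of the other family lying between its ends is
Fredholm and has no greater count. Hence each of the two total counts is at most
the other.
\end{proof}

An example is the reduced differential-algebraic system of \cite{HS1},
\[
-(P\phi')'+\big(V_{11}+V_{12}(\lambda-V_{22})^{-1}V_{12}^*\big)\phi=\lambda\phi,
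\]
now on an arbitrary interval. Suppose that $V_{12}$ is bounded and that the
eigenvalues of $V_{22}(x)$ stay at a positive distance from
$[\lambda_1,\lambda_2]$. Then $\BB_\lambda$ lies between two positive multiples
of $\diag(I_n,0)$. Theorem \ref{pencil-theorem} and Proposition \ref{linearize}
therefore apply to every realization.

\subsection{A Counterexample at the Edge of the Essential Spectrum}

We prove Theorem \ref{counterexample} using the system
\begin{equation}\label{example}
-(e^{2x}p')'+\frac{u}{1+x}=\lambda e^{-2x}p,\qquad
-u''+\frac{p}{1+x}=\lambda u,\qquad x>0 .
\end{equation}
Here $\cH=L^2(e^{-2x}dx)\oplus L^2(dx)$, and $\|\cdot\|_2$ denotes the unweighted
norm.

{\it The realization.} Consider the form
\[
\mathfrak{t}[p,u]=\|e^xp'\|_2^2+\|u'\|_2^2
+2\operatorname{Re}\int_0^\infty\frac{p\bar u}{1+x}\,dx
\]
on the locally absolutely continuous pairs with $e^xp'\in L^2$, $u\in H^1$ and
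$p(0)=u(0)=0$. On this domain $p(\infty)$ exists and
$\|p\|_\infty\le2^{-1/2}\|e^xp'\|_2$. The last term of $\mathfrak{t}$ is
therefore bounded in absolute value by $\frac12\|e^xp'\|_2^2+\|u\|_2^2$. Thus
$\mathfrak{t}$ is closed, and $\mathfrak{t}\ge-1$. Testing against compactly
supported functions shows that the associated self-adjoint operator $\cT$ is a
realization of \eqref{example}. It is separated, because its domain satisfies
the Dirichlet condition at $0$.

{\it The negative spectrum.} If $p(\infty)=0$, then
$|p(x)|\le2^{-1/2}e^{-x}\|e^xp'\|_2$. Also $|u(x)|\le x^{1/2}\|u'\|_2$ and
$x^{1/2}/(1+x)\le\frac12$. The last term of $\mathfrak{t}$ is then at most
$2^{-1/2}\|e^xp'\|_2\|u'\|_2$ in absolute value. Hence
\begin{equation}\label{codim}
\mathfrak{t}\ge0\quad\text{on the codimension-one subspace }\{p(\infty)=0\}.
\end{equation}

On the other hand, for every $d>0$ there is a pair $\psi_d$ that vanishes on
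$[0,d]$ and has $\mathfrak{t}[\psi_d]<0$. To construct it, fix a smooth $p$
equal to $0$ on $[0,d]$ and to $1$ on $[d+1,\infty)$. Fix a nonzero
$\varphi\in C_c^\infty((1,2))$ with $\varphi\ge0$, and take
$u(x)=-\delta\rho\,\varphi(x/\rho)$ with $\rho>d+1$. Then
\[
\mathfrak{t}[p,u]\le\|e^xp'\|_2^2
+\rho\Big(\delta^2\|\varphi'\|_2^2-\tfrac23\delta\|\varphi\|_{L^1}\Big),
\]
which is negative for small $\delta>0$ and large $\rho$.

It follows that the negative spectrum of $\cT$ is one simple eigenvalue, which
lies in $[-1,0)$. In particular $\cN((-2,0))=1$. Trial functions $(0,u)$ with
long disjoint supports show that $\inf\sigma_{\ess}(\cT)=0$.

{\it The zero escapes to infinity.} Fix $d>0$. Let $-2<\mu_1<\mu_2<0$, with
$\mu_2$ so close to $0$ that
$\mathfrak{t}[\psi_d]+|\mu_2|\,\|\psi_d\|^2<0$. For $0<x\le d$, put
$E=\mu_1\chi_{(0,x)}+\mu_2\chi_{(x,\infty)}$. The form of $\cT-E$ is negative at
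$\psi_d$. By \eqref{codim} it is positive definite on a subspace of codimension
one. If $\cT-E$ had a nonzero kernel element, the form would be nonpositive on
the two-dimensional span of that element and $\psi_d$, which is impossible.

By Lemma \ref{frame-lemma}, $\bX_a(x;\mu_1)^*J\bX_b(x;\mu_2)$ is thus invertible
for $0<x\le d$, and $\cZ_{0,d}=0$ for this pair. By Lemma \ref{truncation},
$\cZ_{0,d}=0$ for every limit pair as well. Since $d$ is arbitrary and {\bf (B)}
holds, the Wronskian of a limit pair is invertible for all $x>0$. \qed

\medskip
The eigenvalue that the limit pair misses is still counted by Theorem
\ref{pencil-theorem}(ii) and by Theorem \ref{universal-theorem}, since neither
uses a frame at infinity for the value $\lambda=0$.

\end{document}
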